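\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbf H}
\newcommand{\Hpq}{\mathbf H^{p,q}}
\newcommand{\Sp}{\mathbf S}
\newcommand{\G}{\mathsf G}
\newcommand{\T}{\mathsf T}
\newcommand{\II}{\mathrm{II}}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\la}{\langle}
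\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Quasispheres and quasiperiodic submanifolds]{Quasispheres and quasiperiodic maximal submanifolds in pseudo-hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Labourie--Toulisse characterisation of quasiperiodic maximal surfaces to complete maximal submanifolds of $\Hpq$, in every dimension and codimension. Quasiperiodicity is equivalent to Gromov hyperbolicity, to a four point inequality on the limit sphere, and to the existence of a biLipschitz equivalent metric of pinched negative curvature. The hyperbolicity constant is comparable to the logarithm of the four point constant, uniformly in the codimension. We also show that, from dimension three on, no pointwise condition on the curvature of the induced metric characterises quasiperiodicity, and that a quasiperiodic submanifold need not be quasiisometric to hyperbolic space.
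\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the large scale geometry of complete maximal submanifolds of pseudo-hyperbolic spaces.

Fix $p\geq 2$ and $q\geq 1$. Let $E$ be a real vector space with a symmetric bilinear form $\la\cdot,\cdot\ra$ of signature $(p,q+1)$, and let $\G$ be its orthogonal group. It is convenient to write
\[
[a,b]:=-\la a,b\ra\ .
\]
The \emph{pseudo-hyperbolic space} $\Hpq$ is the quotient by $\pm\mathrm{Id}$ of the quadric $\{[x,x]=1\}$. We always work in the quadric itself, whose boundary at infinity is the set of isotropic rays. A \emph{complete maximal submanifold} $M$ is a connected spacelike submanifold of dimension $p$ with zero mean curvature and complete induced metric. Its boundary $\partial_\infty M$ is a topological $(p-1)$-sphere, the \emph{limit sphere}. By Seppi, Smith and Toulisse \cite{SST}, the limit sphere determines $M$, and every non-negative sphere occurs.

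For $p=2$, Labourie and Toulisse \cite{LT} call a surface quasiperiodic when its translates under $\G$ do not accumulate on the flat Barbot surface. Their main theorem, which extends work of Bonsante and Schlenker \cite{BS} for $q=1$, gives four equivalent properties: the curvature is at most a negative constant; the surface is Gromov hyperbolic; its uniformisation by $\Hb^2$ is biLipschitz; its limit curve has a quasisymmetric parametrisation. Our purpose is to determine what becomes of this theorem for arbitrary $p$.

A \emph{Barbot crown} in $\partial_\infty M$ is given by four vectors $a,a',b,b'$ representing points of $\partial_\infty M$, such that $[a,a']$ and $[b,b']$ are positive while $a,a'$ are orthogonal to $b,b'$. We say that $M$ is \emph{quasiperiodic} if no limit of translates of $M$ has a Barbot crown in its boundary. For $p=2$, this is the definition of \cite{LT}. We say that $\partial_\infty M$ is a \emph{$K$-quasisphere} if
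\begin{equation}\label{eq:four}
[a,a']\,[b,b']\leq K\big([a,b]\,[a',b']+[a,b']\,[a',b]\big)
\end{equation}
for all vectors $a,a',b,b'$ representing points of $\partial_\infty M$, and a \emph{quasisphere} if this holds for some $K$. Finally, a point $x$ of $M$ defines a function on pairs of points of $\partial_\infty M$ by
\[
\rho_x(a,b):=\sqrt{\frac{[a,b]}{[a,x]\,[x,b]}}\ .
\]

\begin{theo}{\sc[Quasiperiodic submanifolds]}\label{theo:A}
For a complete maximal submanifold $M$ of $\Hpq$, the following conditions are equivalent:
\begin{enumerate}
\item\label{it:QP} $M$ is quasiperiodic,
\item\label{it:NC} the induced metric is biLipschitz equivalent to a Riemannian metric on $M$ whose sectional curvature lies between two negative constants,
\item\label{it:GH} $M$ is Gromov hyperbolic,
\item\label{it:QS} $\partial_\infty M$ is a quasisphere,
\item\label{it:TP} for one, or equivalently every, $x$ in $M$, the function $\rho_x$ satisfies the triangle inequality up to a multiplicative constant.
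\end{enumerate}
\end{theo}

No group is assumed to act on $M$. For $p=2$, the last two items describe the quasicircles of \cite{LT} without reference to a parametrisation.

The link between the interior and the boundary is quantitative. Let $\delta(M)$ be the least $\delta$ for which geodesic triangles in $M$ are $\delta$-slim, and let $K(M)\geq1$ be the least constant in \eqref{eq:four}. Both may be infinite.

\begin{theo}{\sc[Hyperbolicity constant]}\label{theo:B}
There is a constant $C$, depending on $p$ but not on $q$, such that every complete maximal submanifold satisfies
\[
C^{-1}\big(1+\delta(M)\big)\leq 1+\log K(M)\leq C\big(1+\delta(M)\big)\ .
\]
\end{theo}

The extension of the uniformisation to the boundary, proved for surfaces in \cite{LT}, takes the following form.

\begin{theo}{\sc[Extension to the boundary]}\label{theo:C}
If $M$ is quasiperiodic, the identity of $M$ extends to a homeomorphism from its Gromov compactification onto $M\cup\partial_\infty M$. On the boundary, this homeomorphism is quasisymmetric from a visual metric to $\rho_x$.

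Moreover, a complete maximal submanifold $M$ is quasiisometric to $\Hb^p$ if and only if $(\partial_\infty M,\rho_x)$ has a quasisymmetric parametrisation by the round sphere $\Sp^{p-1}$.
\end{theo}

One would like to replace item \eqref{it:NC} of Theorem \ref{theo:A}, as for surfaces, by a condition on the curvature of the induced metric, or by a comparison with $\Hb^p$. Both are impossible in every signature with $p\geq3$.

\begin{theo}{\sc[Sharpness]}\label{theo:D}
Let $p\geq3$ and $q\geq1$. There are complete maximal submanifolds $M_0$, $M_1$ and $M_2$ of $\Hpq$ with the following properties.
\begin{enumerate}
\item $M_0$ is not quasiperiodic, and $\Ric\leq-(p-2)$ on $M_0$.
\item $M_1$ is quasiperiodic, has a smooth spacelike limit sphere, and has positive sectional curvature on some plane. Up to ambient isometry, every value of the second fundamental form of $M_0$ is also a value of that of $M_1$.
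\item $M_2$ is quasiperiodic and is not quasiisometric to $\Hb^p$. In particular its limit sphere has no quasisymmetric parametrisation.
\end{enumerate}
\end{theo}

By the Gauss equation, every curvature tensor of $M_0$ occurs on $M_1$. Hence there is no family of sets of curvature tensors such that $M$ is quasiperiodic exactly when all its curvature tensors lie in one set of the family. This rules out, in particular, any criterion given by bounds on sectional, Ricci or scalar curvature.

\medskip
Let us compare with what was known for $p\geq3$. When a discrete group acts cocompactly on $M$, Beyrer and Kassel \cite{BK} proved that Gromov hyperbolicity is equivalent to the absence of crowns in the limit sphere. Without a group, Moriani and Trebeschi \cite{MT} showed that Gromov hyperbolicity forces uniformly negative scalar curvature. Moriani, Rungi and Trebeschi \cite{MRT} then showed that $\Ric\leq0$ always holds and that Gromov hyperbolicity forces uniformly negative Ricci curvature. Those are necessary conditions only. It is also observed in \cite{MRT} that positive sectional curvature occurs in $\Hb^{7,6}$; Theorem \ref{theo:D} shows that it already occurs in the four dimensional anti-de Sitter space. For $p\geq4$, cocompact examples that are not quasiisometric to $\Hb^p$ are due to Lee and Marquis \cite{LM} and to Monclair, Schlenker and Tholozan \cite{MST}. The example $M_2$ is elementary and includes $p=3$. The equivalence of \eqref{it:QP} and \eqref{it:GH} is the analogue of a theorem of Benoist on convex sets \cite{Ben}.

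Since an $\Hpq$-convex cocompact group with boundary $\Sp^{p-1}$ acts properly and cocompactly on a complete maximal submanifold \cite{SST}, Theorem \ref{theo:A} shows that such a group is quasiisometric to a $p$-dimensional Hadamard manifold of pinched negative curvature. Our metric depends on the choice of a point at infinity, and we do not know whether it can be chosen invariant under the group.

\subsection{Description of the paper}
\begin{enumerate}
\item Section \ref{s:max} recalls the results of \cite{SST} and bounds the gradient of horofunctions.
\item Section \ref{s:qs} studies quasispheres and proves that items \eqref{it:QP}, \eqref{it:QS} and \eqref{it:TP} of Theorem \ref{theo:A} are equivalent.
\item Section \ref{s:gh} proves Theorem \ref{theo:B}, hence the equivalence of \eqref{it:GH} and \eqref{it:QS}.
\item Section \ref{s:neg} constructs the negatively curved metric and completes the proof of Theorem \ref{theo:A}.
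\item Section \ref{s:ext} proves Theorem \ref{theo:C}, and section \ref{s:ex} proves Theorem \ref{theo:D}.
\end{enumerate}

\section{Maximal submanifolds in pseudo-hyperbolic spaces}\label{s:max}

Throughout, $M$ is a complete maximal submanifold, with induced metric $g$, induced distance $d$, second fundamental form $\II$ and limit sphere $\Lambda$. We write $\hL$ for the set of non zero vectors lying on the rays of $\Lambda$, and $\CC$ for the convex cone generated by $\hL$. On a definite subspace of $E$ we write $|v|^2=|\la v,v\ra|$. For $x$ in $M$, we denote by $\|\cdot\|_x$ the Euclidean norm on $E$ obtained by changing the sign of the form on $(\T_xM)^\perp$.

\subsection{The space of maximal submanifolds}
Let $E=U\oplus V$ be an orthogonal splitting with $U$ positive and $V$ negative definite. The projection from $M$ to $U$ does not decrease lengths. It is therefore a covering, hence a diffeomorphism, and $M$ is the graph of a map from $U$ to $V$ which strictly decreases distances. It follows that $[x,y]>1$ for distinct points of $M$, and that $[\cdot,\cdot]$ is non negative on $M\cup\hL$.

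Identify the set of isotropic rays with the product $\Sp(U)\times\Sp(V)$ of the unit spheres. A \emph{non-negative sphere} is the graph of a $1$-Lipschitz map from $\Sp(U)$ to $\Sp(V)$ whose image contains no pair of antipodal points. Let $\MM$ be the space of complete maximal submanifolds, with the topology of smooth convergence on compact sets. We use the following results \cite[Theorems A, 5.1 and B]{SST}.

\begin{theorem}{\sc[Seppi--Smith--Toulisse]}\label{theo:SST}
\begin{enumerate}
\item The map $\partial_\infty$ is a homeomorphism from $\MM$ to the space of non-negative spheres with the Hausdorff topology.
\item The elements of $\MM$ passing through a given point with a given tangent space form a compact set.
\item If $\partial_\infty M$ is smooth and spacelike, then $|\II|\in L^s(M)$ for $s>p-1$.
\end{enumerate}
\end{theorem}

The restriction $f$ to $M$ of a linear form $\ell$ on $E$ satisfies
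\begin{equation}\label{eq:hess}
\nabla^2f=f\,g+\ell\circ\II\ ,\qquad \Delta f=pf\ .
\end{equation}
The next facts are standard.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{b:pos} $[x,z]>0$ for all $x$ in $M$ and $z$ in $\hL$.
\item\label{b:conv} $M$ is contained in $\CC$.
\item\label{b:max} A non zero isotropic vector $v$ with $[v,z]\geq0$ for all $z$ in $\hL$ belongs to $\hL$.
\item\label{b:near} If $[y,y]>0$, there is $x$ in $M$ with $[x,y]^2\leq[y,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $[x,z]=0$, then $x$ is a minimum of $[\cdot,z]$ on $M$. So $z$ lies in the negative definite space $(\T_xM)^\perp$, which is absurd.

(2) By (1) and the compactness of $\Lambda$, the cone $\CC$ is closed. Let $\ell$ be a linear form which is non negative on $\hL$, and let $o\in M$. For $\varepsilon>0$, the function $\ell+\varepsilon[o,\cdot]$ is positive on $M$ outside a compact set, and has no negative minimum by \eqref{eq:hess}. Thus $\ell\geq0$ on $M$.

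(3) Let $\Lambda$ be the graph of $\varphi$. After rescaling, $v=u+w$ with $u\in\Sp(U)$ and $w\in\Sp(V)$. Then $0\leq[v,u+\varphi(u)]=[w,\varphi(u)]-1$, so $w=\varphi(u)$.

(4) Choose $V$ containing $y$, let $x$ be the point of $M\cap V$, and apply the Cauchy--Schwarz inequality in $V$.
\end{proof}

\subsection{Horofunctions and spatial distance}
The \emph{horofunction} of $z\in\hL$ is $h_z:=\log[\cdot,z]$. The estimates of this paragraph are proved in \cite{LT} for $p=2$, and we adapt the argument given there. A comparison of distances with constants depending only on $p$ is due to Mazzoli and Viaggi \cite{MV}, and coarse triangle inequalities of this kind go back to Glorieux and Monclair \cite{GM}.

\begin{proposition}{\sc[Gradient bound]}\label{pro:grad}
We have $|\nabla h_z|^2\leq p$ on $M$.
\end{proposition}

\begin{proof}
Write $z/[x,z]=x+z^T+z^N$, with $z^T$ tangent and $z^N$ normal to $M$ at $x$. Put $h=h_z$ and $f=|\nabla h|^2$. Then $\nabla h=-z^T$, and $|z^N|^2=f-1$ since $z$ is isotropic. By \eqref{eq:hess},
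\[
\nabla^2h=g-\dd h\otimes\dd h-\la\II,z^N\ra\ ,\qquad\Delta h=p-f\ .
\]
By Theorem \ref{theo:SST}, the supremum of $f$ over all triples $(M,x,z)$ is attained. We work at such a triple, and may assume $f>1$. Let $e=\nabla h/|\nabla h|$. Since $\dd f=0$ we have $\nabla^2h(e,e)=0$, hence $f-1\leq|\II(e,e)|\sqrt{f-1}$. The Gauss equation gives
\[
\Ric(e,e)\geq-(p-1)+|\II(e,e)|^2\geq f-p\ .
\]
The Bochner formula then yields
$0\geq\tfrac12\Delta f=|\nabla^2h|^2+f\Ric(e,e)\geq f(f-p)$.
\end{proof}

\begin{corollary}\label{cor:tri}
Let $a$ and $b$ be non zero vectors of $\CC$ and $x$ a point of $M$. Then $\log[\cdot,a]$ is $\sqrt p$-Lipschitz on $M$, and
\begin{equation}\label{eq:tri}
\|a\|_x\leq\sqrt{2p}\,[x,a]\ ,\qquad [a,b]\leq2p\,[a,x]\,[x,b]\ .
\end{equation}
\end{corollary}

\begin{proof}
For $a$ in $\hL$, the proposition gives $|\nabla[\cdot,a]|\leq\sqrt p\,[\cdot,a]$ and $\|a\|_x^2\leq(1+p+(p-1))[x,a]^2$. Both bounds pass to sums. Finally $[a,b]\leq\|a\|_x\|b\|_x$.
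\end{proof}

For $m$ in $M$, let $\eth_m:=\cosh^{-1}[m,\cdot]$ be the \emph{spatial distance} to $m$. The tangential part of $m$ at $x$ has squared norm at least $[m,x]^2-1$, so $|\nabla\eth_m|\geq1$ away from $m$. By completeness, the unit speed downward gradient line of $\eth_m$ starting at $x$ reaches $m$ in time at most $\eth_m(x)$. We call it the \emph{descent} from $x$ to $m$. Since $[m,\cdot]\leq e^{\eth_m}\leq2[m,\cdot]$, a descent $\sigma$ satisfies
\begin{equation}\label{eq:desc}
[\sigma(s'),m]\leq2e^{-(s'-s)}\,[\sigma(s),m]\qquad\text{for }s\leq s'\ .
\end{equation}
Put $D(x,y):=\log(2p[x,y])$ for $x\neq y$, and $D(x,x):=0$. By \eqref{eq:tri}, $D$ is a distance on $M$. Using descents for the first inequality and Corollary \ref{cor:tri} for the second, we get
\begin{equation}\label{eq:QI}
d\leq D\leq\sqrt p\,d+\log(2p)\ .
\end{equation}

\section{Quasispheres}\label{s:qs}

Inequality \eqref{eq:four} is linear in each of its four variables. This simple remark will be used several times: \emph{if $\Lambda$ is a $K$-quasisphere, then \eqref{eq:four} holds for all vectors of $\CC$, and in particular for points of $M$.} The condition is also $\G$-invariant, and closed under Hausdorff limits when $K$ is fixed.

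\subsection{The three point condition}
The following computation is familiar for quasi-metrics, see \cite[Chapter 5]{BuS}.

\begin{lemma}\label{lem:three}
Let $X$ be a subset of $\hL$ on which $[a,c]\leq L\max([a,b],[b,c])$. Then \eqref{eq:four} holds with $K=L^2$ for all points in the closure of the cone over $X$.
\end{lemma}

\begin{proof}
It suffices to take the four points in $X$. By symmetry, assume that $[a,b]$ is the smallest of $[a,b]$, $[a,b']$, $[a',b]$, $[a',b']$. Then $[a,a']\leq L[a',b]$ and $[b,b']\leq L[a,b']$.
\end{proof}

Taking $X=\{a\in\hL\mid[a,x]=1\}$, we see that item \eqref{it:TP} of Theorem \ref{theo:A} for one $x$ implies item \eqref{it:QS}. Conversely, \eqref{eq:four} with $b'=x$ reads
$\rho_x(a,a')^2\leq K\big(\rho_x(a,b)^2+\rho_x(b,a')^2\big)$.
So \eqref{it:QS} implies \eqref{it:TP} for every $x$.

\subsection{Positivity}
\begin{proposition}\label{pro:pos}
If $\Lambda$ is a quasisphere, then $[a,b]>0$ for all non proportional $a,b$ in $\hL$.
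\end{proposition}

\begin{proof}
Otherwise $a$ and $b$ span an isotropic plane $P$. By Lemma \ref{lem:basic}\eqref{b:max},
\[
(P\cap\hL)\cup\{0\}=\{v\in P\mid[v,z]\geq0\text{ for all }z\in\hL\}\ .
\]
This is a closed convex cone with non empty interior in $P$, and it contains no line by Lemma \ref{lem:basic}\eqref{b:pos}. We may thus assume that $a$ and $b$ generate its two extreme rays. Fix $x$ in $M$. Since $[a,b]=0$, inequality \eqref{eq:four} with $a'=x$ gives $[a,x][b,z]\leq K[a,z][x,b]$ for all $z$ in $\hL$. Hence $K[x,b]\,a-[a,x]\,b$ belongs to the cone. This is impossible, because its coefficient on $b$ is negative.
\end{proof}

\subsection{Approximate crowns}
A quadruple which violates \eqref{eq:four} is close to a Barbot crown, when seen from a suitable point of $M$.

\begin{lemma}\label{lem:crown}
Let $T\geq0$ and assume that $\Lambda$ is not an $e^{2T}$-quasisphere. Then there are $a,a',b,b'$ in $\hL$ and $x_0,x_1$ in $M$ such that
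\begin{enumerate}
\item $[a,a']=[b,b']=1$, while $[a,b]$, $[a,b']$, $[a',b]$, $[a',b']$ are at most $e^{-T}$,
\item $[x_0,a]$, $[x_0,a']$, $[x_0,b]$, $[x_0,b']$, $[x_1,a]$, $[x_1,a']$ are less than $4$,
\item $\sqrt p\,d(x_0,x_1)\geq T-\log(32p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a quadruple violating \eqref{eq:four}, normalised by $[a,a']=[b,b']=1$. Both $[a,b][a',b']$ and $[a,b'][a',b]$ are less than $e^{-2T}$. Replacing the quadruple by $(e^sa,e^{-s}a',e^tb,e^{-t}b')$ multiplies $[a,b]$ and $[a',b']$ by $e^{\pm(s+t)}$, and $[a,b']$ and $[a',b]$ by $e^{\pm(s-t)}$. A suitable choice of $s+t$ and $s-t$ gives (1).

For $i=0,1$, let $y_i=a+a'+e^{iT}b+e^{-iT}b'$. Then $4\leq[y_i,y_i]\leq12$, so Lemma \ref{lem:basic}\eqref{b:near} provides $x_i$ in $M$ with $[x_i,y_i]<4$. The four terms of $[x_i,y_i]$ are positive. This gives (2), as well as $[x_1,b]<4e^{-T}$. On the other hand $[x_0,b]\geq1/(2p[x_0,b'])>1/(8p)$ by \eqref{eq:tri}. Since $h_b$ is $\sqrt p$-Lipschitz, (3) follows.
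\end{proof}

\begin{theorem}{\sc[Boundary characterisation]}\label{theo:QPQS}
The submanifold $M$ is quasiperiodic if and only if $\Lambda$ is a quasisphere.
\end{theorem}

\begin{proof}
If $\Lambda$ is a $K$-quasisphere, so is the boundary of any limit of translates of $M$. A Barbot crown violates \eqref{eq:four}, so $M$ is quasiperiodic.

If $\Lambda$ is not a quasisphere, apply Lemma \ref{lem:crown} with $T\to\infty$. Use $\G$ to bring $(x_0,\T_{x_0}M)$ to a fixed position. By Theorem \ref{theo:SST}, the translates of $M$ subconverge to some $M_\infty$, and their limit spheres subconverge to $\partial_\infty M_\infty$. The translates of $a,a',b,b'$ are bounded by \eqref{eq:tri}. Their limits form a Barbot crown in $\partial_\infty M_\infty$.
\end{proof}

\section{Gromov hyperbolicity}\label{s:gh}

We prove Theorem \ref{theo:B}. In this section $C(p)$ denotes various constants depending only on $p$. We use the Morse Lemma \cite[III.H.1.7]{BH} in the following form: in a $\delta$-hyperbolic geodesic space, two quasigeodesics with the same extremities are at Hausdorff distance at most $c\,(1+\delta)$, where $c$ only depends on their quasigeodesic constants. The linear dependence on $\delta$ is obtained by dividing the distance by $1+\delta$.

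\begin{lemma}\label{lem:morse}
Assume that $\delta=\delta(M)$ is finite, and let $a,a'$ in $\hL$ satisfy $[a,a']=1$. Then
\[
S=\{x\in M\mid[x,a]<4,\ [x,a']<4\}
\]
has diameter at most $C(p)(1+\delta)$.
\end{lemma}

\begin{proof}
Let $x_0,x_1$ be in $S$. We may replace $a$ and $a'$ by nearby positive multiples of points $m$ and $m'$ of $M$, keeping $[a,a']=1$ and $x_0,x_1\in S$. By \eqref{eq:tri}, both $[x,a]$ and $[x,a']$ exceed $1/(8p)$ on $S$.

For $x$ in $S$, let $\sigma=\sigma_x$ be the unit speed path from $m$ to $m'$ with $\sigma(0)=x$, made of the descent to $m$ for negative times and of the descent to $m'$ for positive times. We claim that
\begin{equation}\label{eq:qg}
\sqrt p\,d(\sigma(s),\sigma(s'))\geq|s-s'|-\log(128p)\ .
\end{equation}
If $s$ and $s'$ have the same sign, this follows from \eqref{eq:desc} and the Lipschitz bound of Corollary \ref{cor:tri}. If $s<0<s'$, then \eqref{eq:desc} gives $[\sigma(s),a]\leq8e^{s}$ and $[\sigma(s'),a']\leq8e^{-s'}$. By \eqref{eq:tri}, the first bound implies $[\sigma(s),a']\geq e^{-s}/(16p)$. So $\log[\cdot,a']$ drops by at least $s'-s-\log(128p)$ between the two points, which proves \eqref{eq:qg}.

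By the Morse Lemma, $x_1$ is within distance $R=C(p)(1+\delta)$ of some point $\sigma_{x_0}(s)$. By symmetry assume $s\geq0$. Then
\[
\frac1{8p}\leq[x_1,a']\leq e^{\sqrt pR}\,[\sigma_{x_0}(s),a']\leq8e^{\sqrt pR-s}\ .
\]
Thus $d(x_0,x_1)\leq R+s\leq(1+\sqrt p)R+\log(64p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:B}]
If $\Lambda$ is not an $e^{2T}$-quasisphere, Lemmas \ref{lem:crown} and \ref{lem:morse} give $T\leq C(p)(1+\delta(M))$. This is the second inequality.

Conversely, let $\Lambda$ be a $K$-quasisphere. Applying \eqref{eq:four} to four distinct points of $M$ gives
\[
D(x,x')+D(y,y')\leq\max\big(D(x,y)+D(x',y'),\,D(x,y')+D(x',y)\big)+\log(2K)\ .
\]
If two of the points coincide, this follows from the triangle inequality. So $(M,D)$ is hyperbolic in the four point sense, with constant $\frac12\log(2K)$. By \cite[Theorem 4.1]{BoS}, it embeds isometrically in a geodesic space $Y$ which is hyperbolic with the same constant. By \eqref{eq:QI}, geodesics of $(M,d)$ are quasigeodesics of $Y$, with constants depending only on $p$. By the Morse Lemma in $Y$, geodesic triangles of $(M,d)$ are $C(p)(1+\log K)$-slim for $D$, and hence for $d\leq D$.
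\end{proof}

\section{Negative curvature}\label{s:neg}

In this section we prove the remaining implication.

\begin{theorem}{\sc[Pinching]}\label{theo:pinch}
If $\Lambda$ is a $K$-quasisphere, there is a smooth metric $\tilde g$ on $M$ with
\[
C^{-1}g\leq\tilde g\leq Cg\ ,\qquad-C\leq\sec(\tilde g)\leq-C^{-1}\ ,
\]
where $C$ only depends on $p$, $q$ and $K$.
\end{theorem}

This completes the proof of Theorem \ref{theo:A}. Indeed $M$ is simply connected, so item \eqref{it:NC} implies item \eqref{it:GH} by the Cartan--Hadamard theorem and the quasiisometry invariance of hyperbolicity.

We first show that $g$ is comparable to a metric $\dd t^2+g_t$, in which $g_t$ grows exponentially in the long run. We then average $g_t$ in time, as one does to build adapted metrics in hyperbolic dynamics, with a kernel chosen to make the growth convex. Finally we dilate the level sets, as in Heintze's construction of homogeneous metrics of negative curvature \cite{Hei}.

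\subsection{Horospherical coordinates}\label{ss:coord}
Fix $z$ in $\hL$ and an isotropic vector $z'$ with $[z,z']=1$. Split $\{z,z'\}^\perp=A\oplus B$ orthogonally, with $A$ positive definite of dimension $p-1$ and $B$ negative definite. For any vector $v$ with $[v,z]>0$, let $\alpha(v)$ be the component in $A$ of $v/[v,z]$.

For $x$ in $M$, put $t=h_z(x)$ and $s=e^{-t}$. Then
\[
x=\frac1s\Big(w+z'+\tfrac12\big(\la w,w\ra+s^2\big)z\Big)\ ,\qquad w=\alpha+\beta\in A\oplus B\ ,
\]
and $g=(|\dd\alpha|^2-|\dd\beta|^2+\dd s^2)/s^2$. The map $(\alpha,s)$ from $M$ to the hyperbolic upper half space does not decrease lengths, so it is a diffeomorphism. We use $(\alpha,t)\in A\times\R$ as global coordinates on $M$.

The restriction of $g$ to a level set of $t$ is a family $g_t(\alpha)$ of Euclidean structures on $A$. We denote the associated norms by $|\cdot|_{\alpha,t}$. We have $g(\partial_t,\partial_t)\leq1$ by the formula for $g$, and $|\dd t|\leq\sqrt p$ by Proposition \ref{pro:grad}. For a tangent vector $X=\xi+\tau\partial_t$, it follows that
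\begin{equation}\label{eq:comp}
|X|\leq|\xi|_{\alpha,t}+|\tau|\ ,\qquad|\tau|\leq\sqrt p\,|X|\ ,\qquad|\xi|_{\alpha,t}\leq(1+\sqrt p)|X|\ .
\end{equation}
So $g$ is uniformly biLipschitz to $\dd t^2+g_t$.

Since $\partial_t$ is spacelike, $|\partial_s\beta|\leq1$. Thus for fixed $\alpha$ the vector $w$ has a limit $w_0$ as $s\to0$, and $sx$ converges to a vector $\omega(\alpha)$ of $\hL$ with $[\omega(\alpha),z]=1$ and $A$-component $\alpha$. One computes $[x,\omega(\alpha)]=(\la w-w_0,w-w_0\ra+s^2)/(2s)$, and $w-w_0$ belongs to $B$. Using \eqref{eq:tri} for the lower bound, we obtain
\begin{equation}\label{eq:vert}
\frac{e^{-t}}{2p}\leq[x,\omega(\alpha)]\leq\frac{e^{-t}}2\qquad\text{for }x=(\alpha,t)\ .
\end{equation}

Given $x_0=(\alpha_0,t_0)$, choose a basis of $A$ which is orthonormal for $g_{t_0}(\alpha_0)$. Let $\eta_1,\dots,\eta_{p-1}$ be the coordinates of $\alpha-\alpha_0$ in this basis, and let $\tau=t-t_0$. We call $(\eta,\tau)$ a \emph{normalised chart} at $x_0$.

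\begin{lemma}{\sc[Bounded geometry]}\label{lem:chart}
There are positive constants $r$ and $C_j$, depending only on $p$ and $q$, such that in any normalised chart:
\begin{enumerate}
\item there are vectors $n_i$ with $\|n_i\|_{x_0}\leq C_0$ such that $\la v,n_i\ra=\eta_i(v)\,[v,z]/[x_0,z]$ whenever $[v,z]>0$,
\item on the ball $|\eta|^2+\tau^2\leq r^2$, the derivatives of order $j\geq0$ of the coefficients of $g$ are bounded by $C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta_i=\la e_i,\alpha-\alpha_0\ra$ with $e_i\in A$, and put $n_i=(e_i+\la e_i,\alpha_0\ra z)/[x_0,z]$. The formula in (1) is immediate. The vector $n_i$ is spacelike and orthogonal to $x_0$, so its normal part at $x_0$ is shorter than its tangential part. The latter is $\nabla\eta_i(x_0)$, whose norm is at most $1+\sqrt p$ by \eqref{eq:comp}. This proves (1).

Let $\hat z=z/[x_0,z]$, so that $\|\hat z\|_{x_0}\leq\sqrt{2p}$. On $M$ we have
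\[
\eta_i=\frac{\la x,n_i\ra}{[x,\hat z]}\ ,\qquad\tau=\log[x,\hat z]\ .
\]
View $M$ as a graph over $\T_{x_0}M$. By Theorem \ref{theo:SST}(2), all derivatives of this graph are uniformly bounded over the unit ball. By Proposition \ref{pro:grad}, $[x,\hat z]\geq e^{-\sqrt p}$ there. So $(\eta,\tau)$ has uniformly bounded derivatives of every order on that ball. Its differential at $x_0$ has a uniformly bounded inverse by \eqref{eq:comp}. The inverse function theorem gives (2).
\end{proof}

In particular, there is $\kappa=\kappa(p,q)$ such that for all $\xi,\xi_1,\dots,\xi_j$ in $A$,
\begin{align}
|\xi|_{\alpha,t'}&\leq e^{\kappa|t'-t|}\,|\xi|_{\alpha,t}\ ,\label{eq:growth}\\
\big|(\partial_{\xi_1}\cdots\partial_{\xi_j}g_t)(\xi,\xi)\big|&\leq C'_j\,|\xi_1|_{\alpha,t}\cdots|\xi_j|_{\alpha,t}\,|\xi|^2_{\alpha,t}\ ,\label{eq:hor}
\end{align}
where $\partial_{\xi_i}$ denotes the derivative in $\alpha$ along the constant vector $\xi_i$.

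\subsection{Expansion}
This is the only step which uses the hypothesis on $\Lambda$.

\begin{proposition}{\sc[Uniform expansion]}\label{pro:exp}
If $\Lambda$ is a $K$-quasisphere, there are positive constants $C$ and $\mu$, depending only on $p$, $q$ and $K$, such that
\[
|\xi|_{\alpha,u}\leq Ce^{-2\mu(t-u)}\,|\xi|_{\alpha,t}\qquad\text{for }u\leq t\ .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:growth}, it suffices to find $T=T(p,q,K)$ such that $|\xi|_{\alpha,t+T}\geq2|\xi|_{\alpha,t}$ always holds. Suppose that this inequality fails for some $(\alpha,t,\xi)$, and rescale $\xi$ so that $|\xi|_{\alpha,t}=r/2$. Consider the points
\[
x=(\alpha,t)\ ,\quad x'=(\alpha+\xi,t)\ ,\quad y=(\alpha,t+T)\ ,\quad y'=(\alpha+\xi,t+T)\ .
\]
Since $|\xi|_{\alpha,t+T}<r$, Lemma \ref{lem:chart} bounds both $d(x,x')$ and $d(y,y')$ in terms of $p$ and $q$. Let $a=e^t\omega(\alpha)$ and $a'=e^t\omega(\alpha+\xi)$. By \eqref{eq:vert} and the Lipschitz bound on horofunctions,
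\[
\frac1{2p}\leq[x,a]\leq\frac12\ ,\qquad[x,a']\leq C\ ,\qquad[y,a]\leq e^{-T}\ ,\qquad[y,a']\leq Ce^{-T}\ .
\]
Hence, by \eqref{eq:tri}, the norms $\|a\|_x$ and $\|a'\|_x$ are bounded and $[a,a']\leq2pCe^{-2T}$. Take a normalised chart at $x$ whose first basis vector is a positive multiple of $\xi$. Then Lemma \ref{lem:chart}(1) gives a vector $n$ with
\[
\|n\|_x\leq C_0\ ,\qquad\la a,n\ra=0\ ,\qquad\la a',n\ra=r/2\ .
\]

Assume that this happens for a sequence of values of $T$ going to infinity, where $M$ may vary among the submanifolds bounded by $K$-quasispheres. Bring $(x,\T_xM)$ to a fixed position and pass to the limit, using Theorem \ref{theo:SST}. We obtain a $K$-quasisphere containing the rays of two non zero vectors $a$ and $a'$ with $[a,a']=0$. They are not proportional, since $\la a,n\ra=0\neq\la a',n\ra$. This contradicts Proposition \ref{pro:pos}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:pinch}}
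All constants now depend only on $p$, $q$ and $K$.

\medskip\noindent{\sc First step: averaging.}
Fix a smooth non decreasing function $\chi$ which is zero on $(-\infty,0]$ and equal to $1$ on $[1,\infty)$. Let $\psi$ be the function vanishing on $(-\infty,0]$ such that $\psi''(\tau)=\chi(\tau)e^{\mu\tau}$. If $e^{-\mu\tau}f(\tau)$ is non negative and non decreasing, then the primitive $F$ of $f$ vanishing at $-\infty$ has the same property, and $\mu F\leq f$. Applying this twice gives
\begin{equation}\label{eq:psi}
\psi''\geq\mu\psi'\geq\mu^2\psi\geq0\ .
\end{equation}
Moreover $\psi$ and each of its derivatives are $O(e^{\mu\tau})$. Define
\[
k_t(\alpha):=\int_{-\infty}^{t}\psi(t-u)^2\,g_u(\alpha)\,\dd u\ .
\]
By Proposition \ref{pro:exp} and \eqref{eq:hor}, the integrand and each of its derivatives in $(\alpha,t)$ are $O(e^{-2\mu(t-u)})$, when measured with $|\cdot|_{\alpha,t}$. So $k_t$ is smooth and $k_t\leq Cg_t$. Also, at the centre of any normalised chart, the derivatives of $k_t$ of any given order are uniformly bounded. Restricting the integral to $[t-2,t-1]$ and using \eqref{eq:growth} gives $k_t\geq C^{-1}g_t$.

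Let $S=\frac12k_t^{-1}\partial_tk_t$, a $k_t$-symmetric endomorphism of $A$. With $\psi$ and its derivatives evaluated at $t-u$, we have
\[
k_t(S\xi,\zeta)=\int\psi\psi'\,g_u(\xi,\zeta)\,\dd u\ .
\]
By \eqref{eq:psi}, $S\geq\mu$. Taking $\zeta=S\xi$ and using the Cauchy--Schwarz inequality, we get
$k_t(S\xi,S\xi)\leq\int\psi'^2g_u(\xi,\xi)\,\dd u$. Since $\frac12\partial_t^2k_t=\int(\psi'^2+\psi\psi'')g_u\,\dd u$, it follows that
\begin{equation}\label{eq:radial}
\tfrac12\partial_t^2k_t(\xi,\xi)-k_t(S\xi,S\xi)\geq\int\psi\psi''\,g_u(\xi,\xi)\,\dd u\geq\mu^2k_t(\xi,\xi)\ .
\end{equation}

\medskip\noindent{\sc Second step: dilating.}
For $\lambda\geq1$, let $\tilde g=\dd t^2+\lambda^2k_t$, with curvature tensor $\tilde R$. The shape operator of the level sets of $t$ is $S$, whatever the value of $\lambda$. Let $X,Y$ be $\tilde g$-orthonormal vectors tangent to a level set.
\begin{itemize}
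\item The Riccati equation and \eqref{eq:radial} give
\[
\sec(X,\partial_t)=\frac{k_t(SX,SX)-\frac12\partial_t^2k_t(X,X)}{k_t(X,X)}\leq-\mu^2\ .
\]
\item The curvature of $k_t$ is bounded and $S\geq\mu$, so the Gauss equation gives
\[
\sec(X,Y)=\lambda^{-2}\sec_{k_t}(X,Y)-\big(\tilde g(SX,X)\tilde g(SY,Y)-\tilde g(SX,Y)^2\big)\leq-\mu^2+C\lambda^{-2}\ .
\]
\item The covariant derivative of $S$ along the level set is bounded for $k_t$, so the Codazzi equation gives
\[
|\tilde R(X,Y,X,\partial_t)|=\big|\tilde g\big((\nabla_XS)Y-(\nabla_YS)X,X\big)\big|\leq C\lambda^{-1}\ .
\]
\end{itemize}
Every tangent plane has an orthonormal basis of the form $(X,\cos\theta\,\partial_t+\sin\theta\,Y)$, where $\sin\theta=0$ if $p=2$. Its curvature is therefore at most $-\mu^2+C\lambda^{-1}$. The same formulas bound the curvature from below. Fix $\lambda$ so large that $C\lambda^{-1}\leq\mu^2/2$. Then $\tilde g$ is negatively pinched, and it is biLipschitz to $g$ by \eqref{eq:comp} and the first step.\qed

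\section{Extension to the boundary}\label{s:ext}

Recall that a homeomorphism $f$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $\rho(a,b)\leq t\rho(a,c)$ implies $\rho'(fa,fb)\leq\eta(t)\rho'(fa,fc)$. Here $\rho$ and $\rho'$ are the given functions on pairs of points of the source and of the target. We use two standard facts \cite{BoS,BuS}. A quasiisometric embedding between geodesic hyperbolic spaces induces a quasisymmetric embedding of their boundaries. Conversely, two visual geodesic hyperbolic spaces whose boundaries are connected and quasisymmetrically equivalent are quasiisometric.

\begin{proof}[Proof of Theorem \ref{theo:C}]
Let $M$ be quasiperiodic and fix $x$ in $M$. For $y$ in $M\cup\hL$, put $\hat y=y/[x,y]$. These vectors form a compact set, which we identify with $M\cup\Lambda$. The Gromov product of $(M,D)$ satisfies
\[
(y|y')_x=-\tfrac12\log[\hat y,\hat y']+O(1)\ .
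\]
By Proposition \ref{pro:pos}, the continuous function $[\hat y,\hat y']$ vanishes on $(M\cup\Lambda)^2$ exactly on the diagonal of $\Lambda$. Hence a sequence converges at infinity in $(M,D)$ if and only if it converges to a point of $\Lambda$. So $\Lambda$ is the Gromov boundary of $(M,D)$, and $e^{-(\cdot|\cdot)_x}$ is comparable to $\rho_x$ on $\Lambda$.

By \eqref{eq:QI}, $(M,d)$ is quasiisometrically embedded in the space $Y$ of section \ref{s:gh}. The embedding extends continuously to the Gromov compactification of $(M,d)$, and the extension is a quasisymmetric embedding on the boundary. Its image is compact, and is thus $M\cup\Lambda$. This proves the first statement.

If $M$ is quasiisometric to $\Hb^p$, it is Gromov hyperbolic, and the first statement provides the parametrisation. Conversely, let $f$ be a quasisymmetric parametrisation. On the round sphere $|a-c|\leq2\max(|a-b|,|b-c|)$, so
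\[
\rho_x(fa,fc)\leq\eta(2)\max\big(\rho_x(fa,fb),\rho_x(fb,fc)\big)\ .
\]
By Theorem \ref{theo:A}, $M$ is quasiperiodic and biLipschitz to a negatively pinched Hadamard manifold. The latter is visual, and its boundary is quasisymmetric to the round sphere by the first statement. So $M$ is quasiisometric to $\Hb^p$.
\end{proof}

\section{Three examples}\label{s:ex}

We prove Theorem \ref{theo:D}. A totally geodesic embedding of $\Hb^{p,1}$ in $\Hpq$ preserves maximality and inequality \eqref{eq:four}, so we may assume $q=1$. We use coordinates $(u_1,u_2,y)$ on $U=\R^2\times\R^{p-2}$ and $(v_1,v_2)$ on $V=\R^2$.

If $N$ is a complete maximal hypersurface of $\Hb^{m,1}$, its \emph{suspension}
\[
\big\{\big(\sqrt{1+|y|^2}\;x,\,y\big)\ \big|\ x\in N,\ y\in\R^k\big\}\subset\Hb^{m+k,1}
\]
is a warped product of $\Hb^k$ and $N$, with the same unit normal as $N$. Its principal curvatures are those of $N$ divided by $\sqrt{1+|y|^2}$, together with $k$ zeros. It is therefore complete and maximal, and it contains $N$ as a totally geodesic submanifold.

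\subsection{Negative Ricci curvature}
The Barbot surface $\{v_i=\sqrt{u_i^2+1/2},\ i=1,2\}$ in $\Hb^{2,1}$ has principal curvatures $\pm1$. Let $M_0$ be its suspension in $\Hb^{p,1}$. The principal curvatures of $M_0$ are
\begin{equation}\label{eq:spec}
(\lambda,-\lambda,0,\dots,0)\ ,
\end{equation}
with $\lambda$ ranging over $(0,1]$. By the Gauss equation, $\Ric\leq-(p-1)+\lambda^2\leq-(p-2)$. The boundary of $M_0$ contains a Barbot crown, so $M_0$ is not quasiperiodic.

\subsection{Positive sectional curvature}
\mbox{}

\medskip\noindent{\sc First step: an example in $\Hb^{3,1}$.}
Let $p=3$ and $y^\pm=\max(\pm y,0)$. The formulas
\[
v_1=\sqrt{u_1^2+(y^+)^2}\ ,\qquad v_2=\sqrt{u_2^2+(y^-)^2}
\]
define a $1$-Lipschitz map from $\Sp(U)$ to the first quadrant of $\Sp(V)$. Let $N$ be the complete maximal hypersurface bounded by its graph. By uniqueness, $N$ is invariant under the boosts of the planes $(u_1,v_1)$ and $(u_2,v_2)$, and under the involution
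\[
\iota:(u_1,u_2,y,v_1,v_2)\mapsto(u_2,u_1,-y,v_2,v_1)\ .
\]
By Lemma \ref{lem:basic}\eqref{b:pos}, $v_i>|u_i|$ on $N$. As $N$ is a graph over $U$, it is thus parametrised by
\[
(u_i,v_i)=r_i(y)(\sinh s_i,\cosh s_i)\ ,\qquad(r_1,r_2)=\sqrt{1+y^2}\,\big(\cos\theta(y),\sin\theta(y)\big)\ ,
\]
where $\theta$ is smooth with values in $(0,\pi/2)$. Invariance under $\iota$ gives $\theta(0)=\pi/4$. The induced metric is
\[
\dd\ell^2+r_1^2\,\dd s_1^2+r_2^2\,\dd s_2^2\ ,\qquad\dd\ell^2=\Big(\frac1{1+y^2}-(1+y^2)\theta'^2\Big)\dd y^2\ .
\]
Since $N$ is maximal, $\theta$ solves the Euler--Lagrange equation of $\int r_1r_2\,\dd\ell$. The Lagrangian has non zero second derivative in $\theta'$, so this is a regular second order equation. The constant $\pi/4$ is a solution, and it describes $M_0$. Since $N$ and $M_0$ have different boundaries, uniqueness for ordinary differential equations gives $\theta'(0)\neq0$. At $y=0$ we get
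\[
\sec(\partial_{s_1},\partial_{s_2})=-\frac1{r_1r_2}\frac{\dd r_1}{\dd\ell}\frac{\dd r_2}{\dd\ell}=\Big(\frac{\dd\theta}{\dd\ell}\Big)^2>0\ .
\]

\medskip\noindent{\sc Second step: smoothing the boundary.}
For $p\geq3$ write $y=(y_1,y')$ with $y'\in\R^{p-3}$, and let $N'$ be the suspension of $N$ in $\Hb^{p,1}$. It has positive sectional curvature at the point above the origin of $U$. It is invariant under $\iota$, extended by the identity on $y'$, and under the involution $j$ which changes $y'$ to $-y'$.

The boundary of $N'$ is the graph of a $1$-Lipschitz angle function $\pi/4+\phi$ on $\Sp^{p-1}$, with $|\phi|\leq\pi/4$, $\phi\circ\iota=-\phi$ and $\phi\circ j=\phi$. Convolve $\phi$ with a rotation invariant smooth approximation of the identity, and multiply the result by $1-\varepsilon$. We obtain smooth $(1-\varepsilon)$-Lipschitz functions which have the same symmetries and converge to $\phi$. By Theorem \ref{theo:SST}, the corresponding maximal hypersurfaces converge to $N'$. So one of them, which we call $M_1$, has positive sectional curvature at the point $o$ above the origin.

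Let $\partial_\infty M_1$ be the graph of $\varphi$. For $u,u'$ in $\Sp^{p-1}$ at angle $\gamma$, we have
\[
\cos\big((1-\varepsilon)\gamma\big)-\cos\gamma\leq[u+\varphi(u),u'+\varphi(u')]\leq1-\cos\gamma\ .
\]
Thus $\rho_x$ is comparable to the round distance, and $M_1$ is quasiperiodic by Theorem \ref{theo:A}.

\medskip\noindent{\sc Third step: values of the second fundamental form.}
The points of $M_1$ fixed by $\iota$ and $j$ form the curve $c$ above the line $\{u_1=u_2,\ y=0\}$. At a point of $c$, the unit normal is reversed by $\iota$ and preserved by $j$, as one sees by projecting to $V$. So the shape operator anticommutes with $\iota$ and commutes with $j$. By projecting to $U$, we see that the joint eigenspaces of $(\iota,j)$ in the tangent space have dimensions $1$, $2$, $p-3$ and $0$ for the signs $(+,+)$, $(-,+)$, $(+,-)$ and $(-,-)$. The shape operator exchanges the first two and vanishes on the third. It therefore has rank at most $2$ and trace zero, and its spectrum has the form \eqref{eq:spec} for a continuous function $\lambda\geq0$ on $c$.

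The largest sectional curvature at a point of $c$ is $\lambda^2-1$, so $\lambda(o)>1$. By Theorem \ref{theo:SST}(3) we have $|\II|\in L^p(M_1)$. By Theorem \ref{theo:SST}(2), $|\II|$ is uniformly continuous and unit balls have volume bounded below. Hence $\II$ tends to zero at infinity. So $\lambda$ takes every value of $(0,1]$ along $c$, as required.

\subsection{A quasisphere with no quasisymmetric parametrisation}
We realise a version of the classical example known as Rickman's rug, see \cite{Tuk}, by means of doubling measures in the style of Kahane \cite{Kah}.

Let $\nu_+$ and $\nu_-$ be the measures on $\R$ which give mass $1$ to each interval $[n,n+1]$, and which distribute the mass of every $4$-adic interval among its four quarters in the respective proportions
\[
\big(\tfrac18,\tfrac38,\tfrac38,\tfrac18\big)\qquad\text{and}\qquad\big(\tfrac38,\tfrac18,\tfrac18,\tfrac38\big)\ .
\]
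For a $4$-adic interval $I$ of length $4^{-n}$, we have $\nu_+(I)\nu_-(I)=(3/64)^n=|I|^{2\gamma}$, where $\gamma=\frac12\log_4(64/3)>1$. Since the first and last proportions are equal, adjacent $4$-adic intervals of equal length have masses within a factor $3$ of each other. Hence for all intervals
\[
\nu_+(I)\,\nu_-(I)\asymp\min\big(|I|^{2\gamma},|I|^2\big)\ .
\]
Let $X$ and $Y$ be the distribution functions of $\nu_+$ and $\nu_-$ vanishing at $0$.

Take isotropic vectors $z,z'$ with $[z,z']=1$, and coordinates $(X,Y,W)\in\R\times\R\times\R^{p-2}$ on $\{z,z'\}^\perp$ in which the quadratic form is $XY+|W|^2$. For $(\tau,W)$ in $\R\times\R^{p-2}$, put
\[
w=(X(\tau),Y(\tau),W)\ ,\qquad\omega(\tau,W)=w+z'+\tfrac12\la w,w\ra z\ .
\]
These vectors are isotropic, they satisfy $[\omega,z]=1$, and
\begin{equation}\label{eq:rug}
[\omega(\tau,W),\omega(\tau',W')]\asymp\min\big(|\tau-\tau'|^{2\gamma},|\tau-\tau'|^2\big)+|W-W'|^2\ .
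\end{equation}
As $(\tau,W)\to\infty$, the ray of $\omega$ converges to that of $z$. Adding this ray, we get an embedded $(p-1)$-sphere on which $[\cdot,\cdot]$ is positive on pairs of distinct points. Such a sphere projects injectively, hence bijectively, to $\Sp(U)$, and is the graph of a strictly distance decreasing map. So it is a non-negative sphere, and it bounds a complete maximal hypersurface $M_2$. By \eqref{eq:rug} and Lemma \ref{lem:three}, it is a quasisphere. Thus $M_2$ is quasiperiodic.

Suppose that $M_2$ is quasiisometric to $\Hb^p$, and put $n=p-1\geq2$. By Theorem \ref{theo:C}, there is a quasisymmetric homeomorphism $F$ from $(\partial_\infty M_2,\rho_x)$ to $\Sp^n$. Near the cube $[0,1]^n$ of the $(\tau,W)$ space, $\rho_x$ is comparable to $|\tau-\tau'|^\gamma+|W-W'|$. For $k$ large, cut the cube into boxes $Q$ with side $1/k$ in the $\tau$ direction and side $1/m$ in the other directions, where $m=\lceil k^\gamma\rceil$.

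Each box contains a $\rho_x$-ball of radius comparable to its diameter. By quasisymmetry, $F(Q)$ contains a round ball of radius comparable to $\diam F(Q)$, and these balls may be taken disjoint. Comparing volumes gives
\[
\sum_Q\big(\diam F(Q)\big)^n\leq C\ .
\]
On the other hand, each of the $m^{n-1}$ rows of $k$ boxes parallel to the $\tau$ axis joins the faces $\tau=0$ and $\tau=1$. The diameters of the images of its boxes thus add up to at least some fixed $c>0$. By the H\"older inequality, the row contributes at least $c^nk^{1-n}$ to the sum above. So $(m/k)^{n-1}$ is bounded independently of $k$, which contradicts $\gamma>1$. This concludes the proof of Theorem \ref{theo:D}.\qed

\end{document}
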